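# A short proof of the transgression formula for noncommutative analytic torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** So and Su constructed an analytic torsion form over the crossed product $C^\infty(B)\rtimes G$, assuming only that the Novikov–Shubin invariant is positive, and gave its transgression formula. We give a short proof. A change of variables makes the superconnection polynomial in the interpolation parameter. The large time limit then follows from one resolvent expansion, five differentiation identities and interpolation. We also find a boundary term which is missing from their formula when the group is finite and the fibre has odd dimension.

## 1. The theorem

### Setting

We use the setting and definitions of [SS]. Let $Z\to M\to B$ be a fibre bundle over a closed manifold, with $n=\dim Z$. A finitely generated group $G$ acts freely, properly and cocompactly on $M$, covering an isometric action on $B$. Let $(E,\nabla^E)$ be a flat $G$-bundle on $M$. Fix an invariant horizontal distribution and invariant metrics on $TZ$ and $E$. Fix $0\le\chi\in C_c^\infty(M)$ whose translates $\chi_g=g^*\chi$ sum to $1$.

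The de Rham differential of $M$ and its adjoint are flat superconnections on the bundle of $E$-valued vertical forms [BL, §III]. Their rescalings are
$$A_t=\sqrt t\,d_Z+L+t^{-1/2}\iota_\Theta,\qquad A'_t=\sqrt t\,d_Z^*+L'-t^{-1/2}\Theta\wedge .$$
Here $L$ is the horizontal Lie derivative, $\Theta$ is the curvature of the horizontal distribution, and $\omega=L'-L$ is a tensor. All brackets are graded. Flatness gives
$$[L,d_Z]=0,\qquad [L',d_Z^*]=0,\qquad L^2=-[d_Z,\iota_\Theta].\tag{1}$$

Let $N$ be the vertical degree, $\Delta=(d_Z+d_Z^*)^2$, and $P$ the fibrewise projection onto the $L^2$-kernel of $\Delta$. Positivity of the Novikov–Shubin invariant means that, for some $\gamma>0$,
$$\sup_{x\in B}\int_{Z_x\times Z_x}\chi(y')\,\bigl|(e^{-t\Delta}-P)(y,y')\bigr|^2\,dy\,dy'\le Ct^{-\gamma}\qquad(t\ge1).\tag{NS}$$

Let $\Omega^{k,l}$ be the space of sums $\sum v_{g_1,\dots,g_k,g}\,dg_1\cdots dg_k\,g$, with $g_i\neq1$, whose coefficients are $l$-forms on $B$ with square-summable $C^m$ norms for every $m$. The differential is $\mathbf d=d_B+d_G$. Let $\Omega_{\rm Ab}$ be the quotient by the closed span of the graded commutators of finite sums. Let $\widetilde\Omega_{\rm Ab}$ be its further quotient by the bidegrees $k>l$ and by the $d_B$-closed elements of bidegree $(k,k)$. All series and estimates are understood degree by degree.

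The noncommutative connection and the supertrace are
$$\nabla^Gs=\sum_g dg\,g^{-1}\otimes\chi_gs,\qquad \operatorname{Str}K=\int_Z\chi(y)\operatorname{str}K(y,y)\,dy .$$
For $0<r<1$ put
$$\rho=r(1-r),\qquad D_t(r)=rA_t+(1-r)A'_t+\nabla^G,\qquad F=D_t(r)^2,\qquad Y=A_t-A'_t,$$
and define
$$T(t)=-\int_0^1\Bigl(\operatorname{Str}(Ne^{-F})+\rho\int_0^1\operatorname{Str}\bigl(N[Y,e^{-sF}Ye^{-(1-s)F}]\bigr)ds\Bigr)dr.\tag{2}$$

Let $\nabla^E+\psi$ be the adjoint of $\nabla^E$, and put
$$\nabla^E_r=\nabla^E+(1-r)\psi+\nabla^G,\qquad \nabla^H_r=P\bigl(L+(1-r)\omega+\nabla^G\bigr)P .$$
Let $e(TZ)$ be the Euler form, which is zero for odd $n$. Define
$$\begin{aligned}
\alpha_0(r)&=\int_Z\chi\,e(TZ)\operatorname{tr}\bigl(\psi e^{-(\nabla_r^E)^2}\bigr),&
\alpha_\infty(r)&=\operatorname{Str}\bigl(P\omega P\,e^{-(\nabla_r^H)^2}\bigr),\\
\phi_0(r)&=\frac n2\int_Z\chi\,e(TZ)\operatorname{tr}e^{-(\nabla_r^E)^2},&
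\phi_\infty(r)&=\operatorname{Str}\bigl(NP\,e^{-(\nabla_r^H)^2}\bigr).
\end{aligned}$$
Their integrals over $r\in[0,1]$ are denoted, in this order, by $\mathrm{CS}_0$, $\mathrm{CS}^{\ker\Delta}$, $T_0$ and $T_\infty$. Both Chern–Simons forms have the sign of [SS, Definition 5.2].

**Theorem.** *Assume (NS).*

*(a) In every seminorm of $\Omega_{\rm Ab}$, we have $T(t)=T_0+O(\sqrt t)$ as $t\to0$, and $T(t)=-T_\infty+O(t^{-\nu})$ as $t\to\infty$ for every $0<\nu<\gamma/(2+2\gamma)$. Hence*
$$\mathcal T=\int_0^\infty\Bigl(T(t)+T_\infty-(T_0+T_\infty)\bigl(1-\tfrac t2\bigr)e^{-t/4}\Bigr)\frac{dt}t$$
*converges to a smooth form in $\Omega_{\rm Ab}$.*

*(b) There is an explicit form $\eta$, with components only in bidegrees $k>l$, such that*
$$\mathbf d\mathcal T=\mathrm{CS}_0-\mathrm{CS}^{\ker\Delta}+\eta\qquad\text{in }\Omega_{\rm Ab}.$$

*(c) The formula $\mathbf d\mathcal T=\mathrm{CS}_0-\mathrm{CS}^{\ker\Delta}$ always holds in $\widetilde\Omega_{\rm Ab}$, where the two Chern–Simons forms define the same cohomology class. If $G$ is infinite, the formula holds in $\Omega_{\rm Ab}$.*

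The main result of [SS] (Definition 5.7, Theorem 5.8, Corollary 5.10) is the existence of $\mathcal T$ and the formula without $\eta$. It is stated in $\widetilde\Omega_{\rm Ab}$ for even $n$ and in $\Omega_{\rm Ab}$ for odd $n$. We recover all of it except the formula for odd $n$ and finite nontrivial $G$. In that case the formula without $\eta$ is false, as §7 shows, and (b) is the correct statement.

### Earlier work and what is new

Torsion forms are due to Bismut and Lott [BL]. Lott [L] constructed noncommutative torsion forms under a spectral gap assumption, and Gorokhovsky and Lott [GL] developed the superconnection formalism for crossed products.

For ordinary forms without a gap, Gong–Rothenberg [GR] and Heitsch–Lazarov [HL] needed large Novikov–Shubin invariants. Azzali, Goette and Schick [AGS] showed that positivity suffices. So and Su proved smoothness [SS1] and then treated the noncommutative case [SS]. I know of no other proof of that case.

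The proof in [AGS, SS1, SS] subdivides the simplices of the Duhamel expansion and integrates by parts repeatedly. To obtain smoothness, it does this in a scale of Sobolev–Hilbert–Schmidt norms, after first extending (NS) to those norms. We replace this by three observations.

1. In the variable $u=r(1-r)t$, after a conjugation, the superconnection is polynomial in $r$. The endpoints $r=0,1$ then need no analysis.
2. The resolvent is a finite sum of products of tensors and five uniformly bounded operators. Its limit can be taken factor by factor, with no singular integrals.
3. The derivatives of these five operators along $B$ are polynomials in the same five operators. So all derivatives of the heat kernel stay bounded, and decay is needed only in $L^2$.

The resulting decay exponent is independent of the degree, unlike that in [SS].

We use no result of [AGS], [SS1] or [SS]. The outside inputs are standard analysis on manifolds of bounded geometry, the basic superconnection formalism, and the classical local index computation of [BL], recalled in §5. The last is also used in [SS].

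## 2. Preliminaries

### Coefficients

Let $\mathcal F^k=\ell^2(G)^{\otimes k}$, and let $\epsilon_g$ be the standard basis of $\ell^2(G)$. The tensor product makes $\mathcal F$ a graded algebra with $\|vv'\|=\|v\|\|v'\|$ for homogeneous elements. The group acts on it isometrically by left translation. Let $I\subset\ell^2(G)$ consist of the finitely supported vectors of sum zero, and let $\mathcal A^k\subset\mathcal F^k$ be the closure of $I^{\otimes k}$.

Put $\xi_g=dg\,g^{-1}$. Then $g\xi_hg^{-1}=\xi_{gh}-\xi_g$ and $d_G\xi_g=\xi_g^2$. So $\epsilon_g-\epsilon_h\mapsto\xi_g-\xi_h$ defines an equivariant homomorphism from $\bigoplus I^{\otimes k}$ to the universal forms on $\mathbb CG$. With $h_0=1$ and $h_i=g_1\cdots g_i$, it sends
$$\prod_{i=1}^k(\epsilon_{h_i}-\epsilon_{h_{i-1}})\longmapsto dg_1\cdots dg_k\,(g_1\cdots g_k)^{-1}.$$
The nonzero products on the left form a basis of $I^{\otimes k}$. We may therefore identify $I^{\otimes k}$ with the span of the forms on the right.

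An element $v\in I^{\otimes k}\subset\ell^2(G^k)$ sums to zero in each variable, so
$$v=\sum v(h_1,\dots,h_k)\prod_i(\epsilon_{h_i}-\epsilon_{h_{i-1}}).$$
Thus its $\ell^2$ norm as a universal form is at most $\|v\|$. By Sobolev embedding on $B$, smooth $\mathcal A$-valued forms on $B$ map continuously to $\Omega^{\bullet,\bullet}$.

On $I$ we have $d_Gv=\sum v(g)\epsilon_g^2-\epsilon_1v-v\epsilon_1$. Hence the derivation $d_G$ is bounded on each $\mathcal A^k$. Write $\equiv$ for equality in $\Omega_{\rm Ab}$. By density, graded commutators of $\mathcal A$-valued forms are $\equiv0$, and $gv\equiv v$.

In this notation
$$\nabla^G=d_G+\theta-\epsilon_1,\qquad \theta=\sum_g\epsilon_g\chi_g,\qquad \kappa:=(\nabla^G)^2=\frac12\sum_{g,h}\chi_g\chi_h(\epsilon_g-\epsilon_h)^{\otimes2}.$$
Since we use left modules, coefficients of operators act by graded right multiplication. Both $\theta$ and $\kappa$ are invariant. If $K$ has no $\mathcal F$-coefficients, then $[\nabla^G,K]=[\theta,K]$. Consequently all the curvatures below are invariant and have coefficients in $\mathcal A$.

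### Local trivialisations

By cocompactness, the fibres have uniformly bounded geometry. Invariant tensors, including $\mathcal F^k$-valued ones, are bounded with all derivatives. The Sobolev spaces $H^s$ of a fibre may be normed by $\|(1+\Delta)^{s/2}\cdot\|$, and Sobolev embedding is uniform [Sh, Appendix 1].

Over a coordinate ball in $B$, identify the fibres by radial horizontal transport, lifted to $E$ by $\nabla^E$. Horizontal lifts are bounded with all derivatives, so $H^s$ becomes independent of $x$. Since $E$ is flat, so does $d_Z$. The inner product at $x$ is $\langle h_x\cdot,\cdot\rangle_0$, where the tensors $h_x^{\pm1}$ are bounded with all derivatives. Therefore, for a coordinate derivative $\partial$,
$$\partial d_Z=0,\qquad \partial d_Z^*=[d_Z^*,w],\qquad w=h^{-1}\partial h.\tag{3}$$

Call a fibrewise operator *smoothing* if it is smooth in $x$ as a bounded map $H^{-s}\to H^s\otimes\mathcal F^k$, for all $s$ and in each degree. It then has a smooth kernel. Heat operators of superconnections are smoothing; this is standard, and also follows from Step 2 in §4.

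The projection $P$ is smoothing too (cf. [GR]). Indeed, if $\Pi$ is the orthogonal projection at $x=0$ onto a fixed closed subspace $W$, the projection at $x$ is $(\Pi h_x|_W)^{-1}\Pi h_x$, which is smooth. Apply this to $\ker d_Z$ and $\overline{\operatorname{im}d_Z}$, and use $P=(1+\Delta)^{-s}P(1+\Delta)^{-s}$.

### The trace

The next lemma is the usual Chern–Weil formalism of [GL].

**Lemma 1.** *Let $K$ be smoothing, and let $K'$ be smoothing or a fibrewise differential operator. Assume both are invariant with coefficients in $\mathcal A$. Let $\mathbb S$ be $\nabla^G$ plus an invariant superconnection made of differential operators. Then*
$$\operatorname{Str}[K',K]\equiv0,\qquad \mathbf d\operatorname{Str}K\equiv\operatorname{Str}[\mathbb S,K].$$

*Proof.* Let $\tau$ be the fibre integral of the pointwise supertrace, so that $\operatorname{Str}K=\tau(\chi K)$. Fubini's theorem or integration by parts, followed by translation by $g^{-1}$, gives
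$$\tau(\chi K'\chi_gK)\equiv\pm\tau(\chi_gK\chi K')\equiv\pm\tau(\chi K\chi_{g^{-1}}K'),$$
with the Koszul sign. Now sum over $g$. The sums converge smoothly, because on each $H^s$ the partial sums of the $\chi_g$ tend strongly to $1$ and their $x$-derivatives tend strongly to $0$.

Differentiation under the integral gives $\mathbf d\tau(\chi K)\equiv\tau([\mathbb S,\chi K])$. The extra term vanishes, by a computation with finite sums:
$$\tau([\mathbb S,\chi]K)=\sum_g\tau(\chi_g[\mathbb S,\chi]K)\equiv\sum_g\tau(\chi[\mathbb S,\chi_{g^{-1}}]K)=0.\qquad\square$$

The same proof applies when parameters are added to the base.

## 3. A change of variables

Add $(r,t)$ to the base, write $d_{\rm par}$ for the differential in these parameters, and set
$$\mathbb A=D_t(r)+d_{\rm par}+(\tfrac12-r)\tfrac{dt}tN .$$
Since $2t\partial_tA_t=[N,A_t]$ and $2t\partial_tA'_t=-[N,A'_t]$,
$$\mathbb A^2=F+dr\,Y+\rho\tfrac{dt}t[N,Y]-dr\tfrac{dt}tN .$$
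By Duhamel's formula and Lemma 1, the coefficient of $dr\,dt/t$ in $\operatorname{Str}e^{-\mathbb A^2}$ is
$$\operatorname{Str}(Ne^{-F})-\rho\int_0^1\operatorname{Str}\bigl(W_s[N,Y]\bigr)ds,\qquad W_s=e^{-sF}Ye^{-(1-s)F}.$$
As $\operatorname{Str}(W_s[N,Y])\equiv-\operatorname{Str}(N[Y,W_s])$, this is the integrand in (2).

Now put $u=\rho t$, $\lambda=\sqrt{(1-r)/r}$ and $\mathbb B=\lambda^N\mathbb A\lambda^{-N}$. The conjugation does not change the supertrace. The poles at $r=0,1$ cancel:
$$\sigma:=(\tfrac12-r)\frac{dt}t-\frac{d\lambda}\lambda=(\tfrac12-r)\frac{du}u+\frac{1-(1-2r)^2}{2\rho}\,dr=(\tfrac12-r)\frac{du}u+2\,dr .$$
Writing $\delta=\sqrt u\,d_Z$, we obtain
$$\begin{aligned}\mathbb B&=\delta+\delta^*+\nabla+u^{-1/2}\bigl(r^2\iota_\Theta-(1-r)^2\Theta\wedge\bigr),\\ \nabla&=L+(1-r)\omega+\nabla^G+d_{\rm par}+\sigma N.\end{aligned}\tag{4}$$
This is polynomial in $r$. Define $\zeta,\alpha,\beta,\phi$, as functions of $(r,u)$, by
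$$\operatorname{Str}e^{-\mathbb B^2}=\zeta+dr\,\alpha+\frac{du}u\beta+dr\frac{du}u\phi .$$
This form is closed by Lemma 1, and $dr\,du/u=dr\,dt/t$. Hence
$$T(t)\equiv-\int_0^1\phi(r,\rho t)\,dr,\qquad \mathbf d\phi\equiv u\partial_u\alpha-\partial_r\beta,\qquad \mathbf d\alpha\equiv\partial_r\zeta.\tag{5}$$

We also need the shape of the curvature, whose importance was recognised in [AGS] and [SS, Lemma 4.5]. Here degree means total degree in $\Lambda T^*B\otimes\Lambda(dr,du/u)\otimes\mathcal F$.

**Lemma 2.** *We have $\mathbb B^2=u\Delta+V$, where*
$$V=S_0+\delta S_1+\delta^*S_2+S_3\delta+S_4\delta^*$$
*and the $S_i$ are invariant tensors of positive degree, polynomial in $r$ and $u^{-1/2}$. Their limits $S_i^\circ$ as $u\to\infty$ satisfy*
$$[\nabla,\delta+\delta^*]=\delta S_1^\circ+\delta^*S_2^\circ+S_3^\circ\delta+S_4^\circ\delta^*,\qquad P\nabla^2P=PS_0^\circ P.\tag{6}$$

*Proof.* By (1),
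$$\begin{aligned}
[\nabla,\delta]&=[\theta+(1-r)\omega,\delta]+(\tfrac{du}{2u}+\sigma)\delta,\\
[\nabla,\delta^*]&=[\theta-r\omega,\delta^*]+(\tfrac{du}{2u}-\sigma)\delta^*.
\end{aligned}$$
These formulas define $S_1^\circ,\dots,S_4^\circ$. Next, $S_0^\circ:=\nabla^2-L^2$ is a tensor, and $L^2=-u^{-1/2}[\delta,\iota_\Theta]$. The remaining terms of $\mathbb B^2-u\Delta$ involve the last term of $\mathbb B$. They have the required shape and carry a factor $u^{-1/2}$. $\square$

Since $V$ has positive degree, in each degree $\zeta,\alpha,\beta,\phi$ are polynomials in $r$ whose degree is bounded independently of $u$.

## 4. Large time

**Proposition 3.** *Let $0<\nu<\gamma/(2+2\gamma)$ and fix $r$. As $u\to\infty$, the kernel of*
$$e^{-\mathbb B^2}-Pe^{-(P\nabla P)^2}$$
*is $O(u^{-\nu})$ in every $\mathcal F$-valued $C^m$ norm on compact subsets of $M\times_BM$.*

Contour integrals are a classical tool for such limits when there is a spectral gap; see [BLe]. The use of flatness to control transverse derivatives of the heat flow appears in [AK].

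*Proof.* **Step 1: the resolvent.** Let $\Gamma$ be the curve at distance $1$ from $[0,\infty)$, oriented clockwise, and let $R=(\mathbb B^2-z)^{-1}$. For every $j\ge1$,
$$e^{-\mathbb B^2}=\frac{(j-1)!}{2\pi i}\int_\Gamma e^{-z}R^j\,dz.\tag{7}$$
All bounds below are uniform in $u\ge1$ and $x$, and polynomial in $|z|$. They can therefore be integrated in (7).

With $Q=(u\Delta-z)^{-1}$, we have $R=\sum_iQ(-VQ)^i$, a finite sum in each degree. Expand $V$ by Lemma 2, and attach each $\delta$ or $\delta^*$ to the $Q$ next to it. Both commute with $Q$ and have square zero. So $R$ is a sum of words in the tensors $S_i$ and five *letters*:
$$Q,\qquad a=\delta Q,\qquad b=\delta^*Q,\qquad p=\delta\delta^*Q,\qquad q=\delta^*\delta Q .$$

Let $P_1,P_2$ be the projections onto the closures of $\operatorname{im}d_Z$ and $\operatorname{im}d_Z^*$. They commute with $\Delta$, and $P+P_1+P_2=1$. With $D=\delta+\delta^*$,
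$$a=P_1DQ,\qquad b=P_2DQ,\qquad p=P_1(1+zQ),\qquad q=P_2(1+zQ).\tag{8}$$

Say that a family has *order $-j$* if it is uniformly bounded from $H^s$ to $H^{s+j}$ for every $s$. For $z\in\Gamma$ and $\mu\ge0$ we have $|u\mu-z|^{-1}\le(2+|z|)/(1+u\mu)$. By the spectral theorem, $Q,a,b$ have order $-1$, and $p,q$ have order $0$.

Every word of $R$ begins with $Q$, $a$ or $b$. Hence every word of $R^j$ contains at least $j$ letters of order $-1$.

**Step 2: all derivatives are bounded.** Use (3), $\partial Q=-Q\,\partial(u\Delta)\,Q$, and the relations $\delta^*(1-p)=-zb$ and $\delta(1-q)=-za$. We get, in turn,
$$\begin{aligned}
\partial Q&=Qwq-pwQ+awb-bwa,\\
\partial a&=\delta\,\partial Q=awq-pwa,\\
\partial b&=[\delta^*,w]Q+\delta^*\partial Q=bw(1-p)-(1-q)wb,\\
\partial p&=\delta\,\partial b=pw(1-p)+z\,awb,\\
\partial q&=z\,\partial Q-\partial p .
\end{aligned}$$
Thus the derivative of a word is a sum of words in the same letters and bounded tensors. The number of letters of order $-1$ does not decrease.

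It follows that every $x$-derivative of $R^j$ has order $-j$. Since $j$ is arbitrary in (7), the kernel of $e^{-\mathbb B^2}$ is bounded in every $C^m$ norm, uniformly for $u\ge1$.

**Step 3: the limit.** Let $R_\infty$ be obtained from the words of $R$ by the substitutions
$$S_i\to S_i^\circ,\qquad Q\to-P/z,\qquad a,b\to0,\qquad p\to P_1,\qquad q\to P_2.\tag{9}$$
A word containing neither $a$ nor $b$ consists of blocks $-S_0$, $S_3pS_2$ and $S_4qS_1$, separated by $Q$'s. Summing the geometric series gives
$$R_\infty=(PV_\infty P-z)^{-1}P,\qquad V_\infty=S_0^\circ-S_3^\circ P_1S_2^\circ-S_4^\circ P_2S_1^\circ .$$

We identify $PV_\infty P$ as in the compact case [BGV, Chapter 9]. Multiplying the first identity in (6) by $P$ on either side gives
$$P\nabla D=P(S_3^\circ P_1+S_4^\circ P_2)D,\qquad D\nabla P=D(P_2S_1^\circ+P_1S_2^\circ)P .$$
On the range of $1-P$, the operator $D$ is injective with dense range. Also $[\nabla,P]$ is a bounded fibrewise operator. Therefore
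$$P\nabla(1-P)=P(S_3^\circ P_1+S_4^\circ P_2),\qquad (1-P)\nabla P=(P_2S_1^\circ+P_1S_2^\circ)P .$$
Hence
$$PV_\infty P=P\nabla^2P-P\nabla(1-P)\nabla P=(P\nabla P)^2.$$
So replacing $R$ by $R_\infty$ in (7) gives $Pe^{-(P\nabla P)^2}$, which is smoothing.

**Step 4: decay in $L^2$.** For an invariant kernel $K$ put
$$\|K\|_2^2=\int_B\int_{Z_x\times Z_x}\chi(y')\,|K(y,y')|^2\,dy\,dy'\,dx .$$
This is the integral of $|K|^2$ over $(M\times_BM)/G$, so $\chi(y')$ may be replaced by $\chi(y)$. We need three facts.

- If $X$ is a bounded invariant fibrewise operator without $\mathcal F$-coefficients, the two expressions for the norm give $\|XK\|_2,\|KX\|_2\le\|X\|\|K\|_2$. Multiplication by an invariant tensor on either side is also bounded, by a pointwise estimate.
- An invariant family of order $-n$ is bounded in $\|\cdot\|_2$, because point masses are bounded in $H^{-n}$.
- For $0<\mu\le1$, the projection $\Pi_\mu=1_{(0,\mu]}(\Delta)$ satisfies $\|\Pi_\mu\|_2\le e\,\|e^{-\Delta/\mu}-P\|_2=O(\mu^{\gamma/2})$, by (NS).

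Take $j=2n+1$. In each word of $R^j$, make the substitutions (9) one factor at a time, starting with the tensors. Replacing a tensor costs $O(u^{-1/2})$ in $\|\cdot\|_2$, since the word has order $-n$. Replacing a letter $X$ by its limit $X_\infty$ produces the difference
$$W_1(X-X_\infty)W_2 .$$
The substitutions do not increase orders, so one of the words $W_1,W_2$ has order $-n$.

The operator $X-X_\infty$ is uniformly bounded and vanishes on $\ker\Delta$. Split it as
$$(X-X_\infty)\Pi_\mu+(X-X_\infty)1_{(\mu,\infty)}(\Delta),\qquad \mu=u^{-1/(1+\gamma)}.$$
The first summand is $O(\mu^{\gamma/2})$ in $\|\cdot\|_2$. By (8), the second is $O((u\mu)^{-1/2})$ in operator norm, and for it we use the $\|\cdot\|_2$ bound on $W_1$ or $W_2$. The two rates are equal, and (7) gives
$$\bigl\|e^{-\mathbb B^2}-Pe^{-(P\nabla P)^2}\bigr\|_2=O\bigl(u^{-\gamma/(2+2\gamma)}\bigr).$$

**Step 5: interpolation.** Let $f_u$ be the difference of the two kernels, multiplied by a cutoff function in a chart of $M\times_BM$. For functions with values in a Hilbert space, Plancherel's theorem and Hölder's inequality give
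$$\|f_u\|_{H^m}\le\|f_u\|_{L^2}^{1-m/m'}\,\|f_u\|_{H^{m'}}^{m/m'} .$$
Step 4 controls the first factor and Step 2 bounds the second. Take $m'$ large and apply Sobolev embedding. $\square$

Since $N$ commutes with $\nabla_r^H$,
$$(P\nabla P)^2=(\nabla_r^H)^2-dr\,P\omega P-dr\tfrac{du}uNP .$$
Proposition 3 and Lemma 1 therefore give, in $\Omega_{\rm Ab}$,
$$(\alpha,\beta,\phi)=(\alpha_\infty,0,\phi_\infty)+O(u^{-\nu})\qquad(u\to\infty).\tag{10}$$

## 5. Small time

We recall the Getzler rescaling of [BL, Theorem 3.11 and the proofs of Theorems 3.15 and 3.16]; see also [BGV, Chapter 10].

Put $c(v)=v\wedge-\iota_v$ and $\hat c(v)=v\wedge+\iota_v$. For a one-form $\vartheta$ on $M$, put $\vartheta_t=\vartheta^{\rm hor}+\frac{\sqrt t}2c(\vartheta^{\rm vert})$. Let $\mathcal D$ be the connection along the fibres in the Lichnerowicz formula for $(A_t+A'_t)^2$, and let $(e_i)$ be a vertical orthonormal frame.

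Near a given point, trivialise by radial $\mathcal D$-parallel transport, dilate the normal coordinates $y$ by $\sqrt t/2$, and rescale the variables $c$ but not $\hat c$. The following operators then have coefficients smooth in $\sqrt t\ge0$, with the indicated limits at $t=0$:
$$\begin{gathered}
\vartheta_t\to\vartheta,\qquad \sqrt t\,\hat c(\vartheta^{\rm vert})\to0,\qquad \tfrac14(A_t+A_t')^2\to\mathcal L-\tfrac14\psi^2,\\
A_t'-A_t=\psi_t-\sqrt t\sum_i\hat c(e_i)\mathcal D_{e_i}\ \to\ \psi-2\sum_i\hat c(e_i)\mathcal D_i^0 .
\end{gathered}\tag{11}$$
Tensors in the limits are evaluated at the given point, and
$$\mathcal D^0_i=\partial_i-\tfrac14\sum_jR^{TZ}_{ij}y^j,\qquad \mathcal L=-\sum_i(\mathcal D_i^0)^2+\tfrac14\sum_{i,j}R^{TZ}_{ij}\hat c(e_i)\hat c(e_j).$$

Getzler's argument applies to any generalised Laplacian whose rescaling has such a limit. Its pointwise heat supertrace has an asymptotic expansion in nonnegative powers of $\sqrt t$, with all derivatives. The constant term is the part of top vertical degree in the normalised supertrace, over $\hat c$ and $E$, of the limiting heat kernel at the origin. By Mehler's formula, this normalised supertrace for $e^{-s\mathcal L}$ over $\hat c$ is $s^{-n/2}\operatorname{Pf}(sR^{TZ}/2\pi)=e(TZ)$, for every $s>0$.

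The argument is local. As in [L, GL], it applies to fibres of bounded geometry and to bounded noncommutative coefficients. Only finitely many $\epsilon_g$ occur near $\operatorname{supp}\chi$.

**Proposition 4.** *For fixed $r\in(0,1)$, as $u\to0$, in every $\mathcal F$-valued $C^m$ norm,*
$$\operatorname{Str}e^{-\mathbb B^2}=\Bigl(1+\frac n2\,dr\frac{du}u\Bigr)\int_Z\chi\,e(TZ)\operatorname{tr}e^{-(\nabla_r^E)^2+dr\,\psi}+O(\sqrt u).$$

*Proof.* We first omit the $dt$ direction. By flatness,
$$(D_t(r)+dr\,\partial_r)^2=\rho(A_t+A_t')^2-dr(A'_t-A_t)+[rA_t+(1-r)A_t',\theta]+\kappa .$$
Up to the usual rescaling of forms, this is $t$ times a fixed generalised Laplacian. For a function $f$,
$$[rA_t+(1-r)A_t',f]=(df)_t+(r-\tfrac12)\sqrt t\,\hat c(d_Zf).$$
Also $(\nabla_r^E)^2=-\rho\psi^2+d_M\theta+\kappa$. So by (11) the limit operator is
$$4\rho\mathcal L+2\,dr\sum_i\hat c(e_i)\mathcal D_i^0+\bigl((\nabla_r^E)^2-dr\,\psi\bigr).$$

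The last summand is constant and commutes with the others. The middle summand occurs at most once in Duhamel's expansion. It is odd under $y\mapsto-y$, while $\mathcal L$ is even, so it contributes nothing at the origin. Thus
$$\operatorname{Str}e^{-(D_t(r)+dr\,\partial_r)^2}=\int_Z\chi\,e(TZ)\operatorname{tr}e^{-(\nabla_r^E)^2+dr\,\psi}+O(\sqrt t).\tag{12}$$

To restore $dt$, follow [BL, Theorem 3.21] and apply (12) to $M\times\mathbb R_+\to B\times\mathbb R_+$, with vertical metric $s^{-1}g^{TZ}$ at $s\in\mathbb R_+$. The vertical curvature is pulled back from $M$, so the limit in (12) is unchanged.

The $L^2$ metric is multiplied by $s^{N-n/2}$. After conjugation by $s^{N/2}$, the two flat superconnections are therefore
$$A_{st}+ds\,\partial_s-\tfrac N2\tfrac{ds}s,\qquad A'_{st}+ds\,\partial_s+\tfrac{N-n}2\tfrac{ds}s .$$
So the superconnection in (12) becomes $\mathbb A-\frac n2(1-r)\frac{ds}s$, with $\mathbb A$ pulled back by $s\mapsto st$. Its square is $\mathbb A^2+\frac n2dr\frac{ds}s$. Setting $s=1$ and $u=\rho t$ proves the claim. $\square$

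In particular,
$$(\alpha,\beta,\phi)=(\alpha_0,0,\phi_0)+O(\sqrt u)\qquad(u\to0).\tag{13}$$

## 6. Proof of the theorem

In each degree, $\zeta,\alpha,\beta,\phi$ are polynomials in $r$ of bounded degree. By Lagrange interpolation at finitely many points of $(0,1)$, the estimates of §§4–5 hold for each coefficient. They are therefore uniform in $r\in[0,1]$ and may be differentiated in $r$.

**(a)** By (10) and (13), $\phi$ is bounded, so $\phi-\phi_\infty=O(u^{-\nu})$ for all $u>0$. Since $\int_0^1\rho^{-\nu}dr<\infty$, the first formula in (5) gives $T(t)+T_\infty=O(t^{-\nu})$. The same formula and (13) give $T(t)-T_0=O(\sqrt t)$.

**(b)** Integrate the second formula in (5) against $du/u$ over $[v,2v]$, and let $v\to0$ or $v\to\infty$. This gives $\mathbf d\phi_0\equiv\mathbf d\phi_\infty\equiv0$. So the counterterms in $\mathcal T$ are closed, and $\mathbf d\phi$ is absolutely integrable against $dr\,du/u$. By Fubini's theorem and (5),
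$$\mathbf d\mathcal T=-\int_0^1\!\!\int_0^\infty\mathbf d\phi\,\frac{du}u\,dr=\int_0^1(\alpha_0-\alpha_\infty)\,dr+\eta,$$
where
$$\eta=\int_0^\infty\bigl(\beta(1,u)-\beta(0,u)\bigr)\frac{du}u .\tag{14}$$

We find the bidegrees of $\eta$ by the degree count used for partially flat connections in [L]. At $r=1$, omitting $dr$, formula (4) gives
$$\mathbb B^2=[A_u,\delta^*]+[A_u,\theta]+[\delta^*,\theta]+\kappa+\tfrac{du}u\delta^* .$$
Give weight $i+l-k$ to an operator of bidegree $(k,l)$ which raises $N$ by $i$. The five terms have weights $0,0,-2,-2,-1$. Only operators with $i=0$ contribute to the supertrace. Hence $\beta(1,u)$ has components only where $l-k\le-1$.

At $r=0$ the same argument applies with $A'_u$, $\delta$ and $-i$ in place of $A_u$, $\delta^*$ and $i$.

**(c)** By (b), $\eta=0$ in $\widetilde\Omega_{\rm Ab}$. The curvatures $(\nabla^E_0)^2$ and $(\nabla^E_1)^2$ are equal. So the last formula in (5), as $u\to0$, shows that $\mathrm{CS}_0$ is closed. This gives the cohomological statement.

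Now let $G$ be infinite and $k\ge1$. Let $v$ be a form on $B$ with values in $I^{\otimes k}$ and finite support in $G^k$. For any $J$, choose $g_1,\dots,g_J$ so that the translates $g_iv$ have disjoint supports in $G^k$. Then $v\equiv J^{-1}\sum_i g_iv$. Each Sobolev norm of this average is $J^{-1/2}$ times that of $v$, so $v\equiv0$. By density, every $\mathcal A^k$-valued form is $\equiv0$. In particular $\eta\equiv0$. $\square$

**Remark.** The last paragraph shows that the quotient $\Omega_{\rm Ab}$ of [SS] is very coarse for infinite groups. We used this only to remove $\eta$. Propositions 3 and 4 hold before any quotient is taken, so they also give convergence of the representative of $\mathcal T$ defined by $\phi$ and its limits, in every $\Omega^{k,l}$.

## 7. The boundary term is needed for finite groups

This section is not part of the proof of the theorem.

Let $B$ be a point, and let $G=\mathbb Z/3$ act on $M=\mathbb R/2\pi\mathbb Z$ by rotations. Take $\chi=(2+\cos y)/6$. Let $E$ be the trivial Hermitian line bundle with connection $d+ia\,dy$, where $0<a<1$. Then $\Delta$ is invertible and $e(TZ)=0$, so $\mathbf d\mathcal T=\eta$. We show that $\eta\ne0$ in $\Omega_{\rm Ab}$ for some $a$.

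By (4),
$$\beta(1,u)-\beta(0,u)\equiv\operatorname{Str}\Bigl((\delta-\delta^*)\exp\bigl(-u\Delta-[\delta+\delta^*,\theta]-\kappa\bigr)\Bigr).\tag{15}$$
Let $f(\epsilon_g)=e^{-2\pi ig/3}$. The functional $f^{\otimes3}$ on $I^{\otimes3}$ is invariant under $G$ and under cyclic permutations. Extended by zero to the other basis forms, it therefore descends to $\Omega_{\rm Ab}$. We have
$$f(\theta)=\tfrac14e^{iy},\qquad f^{\otimes2}(\kappa)=\tfrac14e^{-iy}-\tfrac1{16}e^{2iy}.$$

Apply $f^{\otimes3}$ to (15). The resulting density is invariant, so $\chi$ may be replaced by $1/3$ in the supertrace. Only terms of total frequency zero in Duhamel's expansion then survive. They contain one factor $e^{iy}$ from $[\delta+\delta^*,\theta]$ and one factor $e^{-iy}$ from $\kappa$, in either order.

Now $\delta-\delta^*=\sqrt u\,\hat c(dy)\nabla^E_{\partial_y}$, and $\nabla^E_{\partial_y}$ has eigenvalues $i\mu$ with $\mu\in a+\mathbb Z$. Up to a nonzero absolute constant, the result is
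$$u\sum_{\mu,\pm}\int_0^1(1-s)\,\mu\,e^{-u((1-s)\mu^2+s(\mu\pm1)^2)}ds=u\int_0^1e^{-us(1-s)}\sum_\mu(\mu+s)e^{-u(\mu+s)^2}ds .$$
For the equality, substitute $(\mu,s)\to(\mu+1,1-s)$ in the terms with the minus sign. By Poisson summation, the last sum equals
$$2(\pi/u)^{3/2}\sum_{m\ge1}m\,e^{-\pi^2m^2/u}\sin2\pi m(a+s).$$
Hence $\int_0^1f^{\otimes3}(\eta)\sin(2\pi a)\,da$ is a nonzero multiple of
$$\int_0^\infty u^{-3/2}e^{-\pi^2/u}\int_0^1\cos(2\pi s)\,e^{-us(1-s)}\,ds\,du .$$
The interchange of integrals is justified for $u\le1$ by the Poisson formula. For $u\ge1$, the absolute value integrated in $a$ and $s$ is $O(u^{-2})\,du$.

For $h(s)=e^{-us(1-s)}$, the inner integral equals $(2\pi)^{-2}\int_0^1(1-\cos2\pi s)h''(s)\,ds$. This is positive because $h$ is strictly convex. So $\mathbf d\mathcal T\neq0$ in $\Omega_{\rm Ab}$ for some $a$, although both Chern–Simons forms vanish.
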